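\documentclass[twocolumn,showpacs,prl,amsmath,amssymb]{revtex4}
\usepackage{cases}

\newcommand{\ave}[1]{\left\langle#1\right\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\elabel}[1]{\label{eq:#1}}
\newcommand{\eref}[1]{(\ref{eq:#1})}
\newcommand{\Eref}[1]{Eq.~(\ref{eq:#1})}

\begin{document}
\title{Self-organized Criticality and Absorbing States: Universal Exponents from Driving at Quiescence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the absorbing-state route to self-organized criticality in the two-dimensional Ising model. If the drive acts at all times, this route gives the finite-size scaling exponents of the transition only when the ratio of driving to dissipation is one particular power of the system size $L$. We prove that no such tuning is needed if the drive acts only when the order parameter vanishes, as it does in sandpiles. Whenever a slow drive exceeds the dissipation by a power of $L$ greater than $7/4$, the temperature settles at a distance of order $\ln L/L$ from its critical value. Correlation length, magnetization and susceptibility then scale with the Ising exponents. No drive that decreases with the order parameter can avoid the logarithm.
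\end{abstract}

\pacs{05.65.+b, 05.70.Jk, 64.60.Ht}
\maketitle

Systems showing self-organized criticality (SOC) reach a scale-free state without adjustment of a control parameter \cite{BTW}. In a sandpile, a grain is added only after all activity has stopped, and grains are lost only while the pile is active. Closing the boundaries and switching off the drive turns the pile into a model with an absorbing state (AS) phase transition.

The AS approach \cite{DVZ,DMVZ} explains SOC as a feedback which holds the pile at this transition. It is usually summarized by an equation for the particle density $\zeta$,
\begin{equation}\elabel{motion}
\frac{d\zeta}{ds}=h-\epsilon\rho_a ,
\end{equation}
with time $s$, driving rate $h$, dissipation rate $\epsilon$ and activity $\rho_a$, the order parameter.

Pruessner and Peters \cite{PP} applied \Eref{motion} to the Ising model, with $h\propto L^{-\omega}$ and $\epsilon\propto L^{-\kappa}$. Using a scaling ansatz and simulations, they found that the reduced temperature vanishes like $L^{-1/\mu}$, where $\mu$ depends on $\kappa-\omega$. The finite-size scaling (FSS) exponents of the transition appear only on the line $\omega-\kappa=\beta/\nu$. They concluded that the AS approach cannot yield scaling which is independent of driving and dissipation.

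Alava {\it et al.} \cite{Alava} objected that avalanches do not depend on the driving rate once it is small. The reply \cite{Reply} noted that their FSS still depends on $\kappa$, and proposed that observables such as the order parameter and the susceptibility be examined instead. Universal FSS has been obtained numerically from other kinds of feedback, which use spanning clusters \cite{Machta,Tomita} or maximize the susceptibility with three copies of the system \cite{PetersGirvan}. On the rigorous side, there are static models in which the temperature is a function of the spins \cite{CerfGorny,Forien}. In the planar one it converges to the critical value \cite{Forien}. Self-organization to the critical density is also established for one-dimensional activated random walk (see \cite{HJJM} and references therein). These works leave open whether feedback through the order parameter alone can produce universal FSS exponents.

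In the following we prove that it can. \Eref{motion} omits the rule that the drive waits for quiescence. This rule is standard in sandpiles \cite{DMVZ,Buendia}, and restoring it to the model of Ref.~\cite{PP} widens the line of universal exponents into a two-dimensional region of the $(\omega,\kappa)$ plane. The proof treats the coupled process of spins and temperature, and assumes neither a scaling ansatz nor a single effective temperature. It also establishes the three scaling laws of Ref.~\cite{PP} for the original model.

Consider the nearest-neighbor Ising model on a periodic square lattice of $N=L^2$ sites, with $L$ even. Let $K$ be the inverse temperature, $M=\sum_x\sigma_x$ and $m=M/N$. We confine $K$ to an arbitrary fixed interval $J\subset(0,\infty)$, which is compact and contains $K_c$ in its interior. In each time step we first set
\begin{equation}\elabel{feedback}
K_{s+1}=K_s+h\,g(m_s)-\epsilon\,|m_s| ,
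\end{equation}
moving $K_{s+1}$ to the nearer end of $J$ if it falls outside. The spins are then updated at $K_{s+1}$, either by a Swendsen--Wang step or by $N$ Metropolis moves at random sites. Ref.~\cite{PP} has $g\equiv1$. Driving at quiescence means
\begin{equation}\elabel{gate}
g(0)=1,\qquad g(m)=0\quad\text{for }m\ne0 .
\end{equation}
This Markov process is Feller on a compact space, so it has a stationary state. The results hold in every stationary state, and an overbar denotes the stationary average. Equilibrium averages at fixed $K$ are written $\ave{\cdot}$.

Throughout, $L$ is large, $c$ and $C$ are positive constants independent of $L$ and $K$, and $X\asymp Y$ means $cY\le X\le CY$. We take
\begin{equation}\elabel{rates}
h/\epsilon\asymp L^{a},\qquad h\,\tau^2L^4\le1 ,
\end{equation}
where $a=\kappa-\omega>-1$. Here $\tau$ is the mixing time of the spin update: for every fixed $K\in J$, any two initial states are within total variation distance $1/2$ after $\tau$ steps. The second condition makes the slow limit of Ref.~\cite{PP} quantitative. For either update it can be met by giving $h$ and $\epsilon$ a common small prefactor. For Swendsen--Wang updates $\tau\le CN^7$ \cite{GuoJerrum}, so it holds for all pure power laws with $\omega>32$.

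Drive and dissipation balance where $h/\epsilon$ equals
\begin{equation}\elabel{Sdef}
S(K)=\ave{|m|}/\ave{g} .
\end{equation}
Under \Eref{gate}, Kac's recurrence formula identifies $S$ as the mean of $\sum_s|m_s|$ between successive visits to $m=0$ at fixed $K$. It is thus a mean avalanche size. To describe it, let
\[
t=K_c-K,\quad \xi=1+\frac1{|t|},\quad \ell=\min(L,\xi),\quad n=\frac L\ell ,
\]
so that $t>0$ in the high temperature phase and $\xi$ is the correlation length up to constants. We show below that
\begin{equation}\elabel{mag}
\ave{|m|}\asymp\begin{cases}\ell^{7/8}/L & \text{for } t\ge0,\\ \ell^{-1/8} & \text{for } t\le0,\end{cases}
\end{equation}
and that the probability $Q_k$ of $|M|\le k$ obeys, uniformly in $1\le k\le L^{15/8}$,
\begin{subnumcases}{\elabel{Q}}
Q_k\asymp\min\{1,\,k/(L\ell^{7/8})\} & for $t\ge0$, \elabel{QH}\\
e^{-Cn}\le L^{15/8}Q_k/k\le Ce^{-cn} & for $t\le0$. \elabel{QL}
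\end{subnumcases}
Since $M$ is even, \Eref{gate} gives $\ave{g}=Q_1$. Hence
\begin{subnumcases}{\elabel{S}}
S\asymp\ell^{7/4} & for $t\ge0$, \elabel{SH}\\
c\,e^{cn}\le S/L^{7/4}\le e^{Cn} & for $t\le0$. \elabel{SL}
\end{subnumcases}
The exponential in \eref{SL} is the source of universality. Any power of $L$ in $h/\epsilon$ can be absorbed by a change of $n$ that is only logarithmic.

Our main result is that, under Eqs.~\eref{feedback}--\eref{rates}, the following holds with stationary probability $1-O(1/L)$:
\begin{itemize}
\item[1)] $0<a<7/4$: The system stays above the critical temperature, with $t\asymp L^{-4a/7}$. The exponent $\mu=7/(4a)$ depends on the rates.
\item[2)] $a=7/4$: The system stays in the FSS region, $|t|\le C/L$.
\item[3)] $a>7/4$: The system stays just below the critical temperature, with
\begin{equation}\elabel{main}
K-K_c\asymp\Big(a-\frac74\Big)\frac{\ln L}{L} ,
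\end{equation}
where the constants do not depend on $a$. Thus $\mu=\nu=1$ \emph{for every} $a>7/4$.
\end{itemize}
In case 3) we have $\xi\asymp L/\ln L$. The magnetization and the susceptibility $\chi=N\big(\overline{m^2}-\overline{|m|}^{\,2}\big)$ satisfy
\begin{equation}\elabel{obs}
\begin{gathered}
\overline{|m|}\asymp L^{-1/8}(\ln L)^{1/8},\\
c\,L^{7/4}(\ln L)^{-7/4}\le\chi\le C\,L^{7/4}(\ln L)^{1/4}.
\end{gathered}
\end{equation}
In case 2) the same holds without the logarithms. The exponents $\beta/\nu=1/8$ and $\gamma/\nu=7/4$ are therefore observed for all $\kappa-\omega\ge7/4$, although the rule involves neither them nor $K_c$.

For comparison, $g\equiv1$ gives $S=\ave{|m|}$. The same proof then yields $-t\asymp L^{8a}$ for $-1/8<a<0$, $|t|\le C/L$ for $a=-1/8$, and $t\asymp L^{-8(1+a)/7}$ for $-1<a<-1/8$. These are the three laws predicted in Ref.~\cite{PP}.

We first derive these statements from Eqs.~\eref{mag} and \eref{Q}, using the Poisson equation method of stochastic approximation \cite{BMP}. Let $\Delta=K_{s+1}-K_s$. Its positive and negative parts are at most $h$ and $\epsilon$, and in a stationary state they have equal means. Therefore
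\begin{equation}\elabel{Delta}
\overline{|\Delta|}\le2\min(h,\epsilon),\qquad \overline{\Delta^2}\le2h\epsilon .
\end{equation}
Let $P_K$ be the transition matrix of the spins and $\Pi_K$ the projector which replaces an observable by its equilibrium average. In the supremum norm both are Lipschitz in $K$ with constant $CN$. The operator
\[
U_K=(1-P_K+\Pi_K)^{-1}=\Pi_K+\sum_{j\ge0}(P_K^j-\Pi_K)
\]
has norm at most $C\tau$. By the resolvent identity its Lipschitz constant is at most $C\tau^2N$.

For an observable $O(\sigma)$, the function $u_K=U_KO$ solves $u_K-P_Ku_K=O-\ave{O}$. Let $f(K)$ satisfy $|f|\le1$ and have Lipschitz constant at most $L$. Shifting the term containing $u_K$ by one time step shows that the stationary average of $f(K)(O-\ave{O})$ equals that of
\[
f(K_{s+1})(P_{K_{s+1}}u_{K_{s+1}})(\sigma_s)-f(K_s)(P_{K_s}u_{K_s})(\sigma_s).
\]
This is at most $C\tau^2N|\Delta|\max|O|$ in modulus, so
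\begin{equation}\elabel{avg}
\Big|\overline{f(K)(O-\ave{O})}\Big|\le C\tau^2N\min(h,\epsilon)\max|O| .
\end{equation}

Now suppose that $S\ge2h/\epsilon$ for all $K\ge K_1$, where $K_1\to K_c$ as $L\to\infty$. Take $f=\min\{1,L(K-K_1)_+\}$ and $D=hg-\epsilon|m|$. Since $\epsilon\to0$, only the upper end of $J$ can be reached in one step from the support of $f$, so $f\Delta\le fD$. A primitive of $f$ has zero mean increment, and Taylor's formula with \Eref{Delta} gives $\overline{fD}\ge-Lh\epsilon$. Applying \Eref{avg} to $O=D$,
\[
-\overline{f\ave{D}}\le C\tau^2Nh\epsilon .
\]
On the support of $f$ we have $-\ave{D}\ge\epsilon\ave{|m|}/2\ge c\epsilon/L$, by \Eref{mag}. Hence $\overline f\le Ch\tau^2L^3\le C/L$. If instead $S\le h/(2\epsilon)$ for all $K\le K_0$, where $K_0\to K_c$, the same argument applies to $f=-\min\{1,L(K_0-K)_+\}$. Thus each of the bounds
\begin{equation}\elabel{trap}
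K_0-1/L<K<K_1+1/L
\end{equation}
holds with probability $1-O(1/L)$.

By \Eref{S}, we can choose $K_0$ and $K_1$ at two constant multiples of $t=L^{-4a/7}$ in case 1), at $t=\pm C/L$ in case 2), and at two constant multiples of $t=-(a-7/4)\ln L/L$ in case 3). This gives the three cases. The laws for $g\equiv1$ follow in the same way from \Eref{mag}.

It remains to prove the equilibrium estimates and \Eref{obs}. We use the random-cluster representation \cite{Grimmett}, in which each cluster $\CC$ of open bonds receives an independent random sign. The symbols $\Prob$ and $\Exp$ refer to bonds and signs together. The correlation $G(x,y)=\ave{\sigma_x\sigma_y}$ is the probability that $x$ and $y$ are connected. Given the clusters of a set of sites, the remaining sites $H$ carry an Ising model with free boundaries, whose magnetization we call $M_H$. Let $\Lambda_r$ be a square box of radius $r$. Besides the Griffiths, FKG and GHS \cite{GHS} inequalities, four facts are needed:
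\begin{itemize}
\item[(i)] On any graph with free boundaries, $\ave{M^4}\le3\ave{M^2}^2$ and $\ln\ave{e^{\lambda M}}\le\lambda^2\ave{M^2}/2$ \cite{Newman}.
\item[(ii)] A rectangle of fixed aspect ratio and size $r\le C\xi$ is crossed by an open path with probability at least $c$, under any boundary conditions. The same is true of dual paths (Theorem 1.3 of \cite{DGP}). By monotonicity, the bound holds at all sizes for open paths if $t\le0$ and for dual paths if $t\ge0$. Circuits in annuli follow by FKG.
\item[(iii)] For $r\le C\xi$, the center of $\Lambda_r$ is connected to its wired boundary with probability $\asymp r^{-1/8}$ (Theorems 1.3 and 1.4 of \cite{DM}, with (ii) and \cite{DHN}). For $t<0$ and any $r$, this probability is at least the spontaneous magnetization, which is $\asymp\xi^{-1/8}$ \cite{Yang}.
\item[(iv)] For $t>0$, under any boundary conditions on $\Lambda_{4r}$, an open path joins $\Lambda_r$ to $\partial\Lambda_{2r}$ with probability at most $Ce^{-cr/\xi}$. By duality, for $t<0$ this annulus contains an open circuit with probability at least $1-Ce^{-cr/\xi}$.
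\end{itemize}

Fact (iv) is a form of the equivalence of length scales proved in Ref.~\cite{DM}. We derive it because the uniformity in boundary conditions matters. On the infinite lattice $G(0,y)\le e^{-c|y|/\xi}$ for $t>0$ \cite{McCoyWu}. Let $q$ be the probability that two boxes of radius $\lceil\xi\rceil$, displaced by $y$, are connected. Joining $j$ translates of this event by circuits gives $G(0,jy)\ge c_\xi(cq)^j$, and $j\to\infty$ shows that $q\le Ce^{-c|y|/\xi}$. Covering both boundaries of the annulus by such boxes proves (iv) on the infinite lattice.

To change the boundary conditions, note that a path of minus spins crosses a square with probability at most $1/2$, by symmetry. For any symmetric, positively associated bond process on the square lattice, a lower bound on square crossings implies one on crossings of long rectangles \cite{KST}. Apply this to the dual of the bonds joining two minus spins. It follows that, with probability at least $c$, no path of minus spins leads from $\partial\Lambda_{4r}$ to $\Lambda_{2r+1}$. Exploring these paths from outside then leaves a domain with plus boundary that contains $\Lambda_{2r}$. Its bonds dominate those of the wired box $\Lambda_{4r}$. An increasing event in $\Lambda_{2r}$ is therefore at most $C$ times as likely in the wired box as on the infinite lattice, which proves (iv).

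A connection between $x$ and $y$ requires arms in disjoint boxes around both. Hence, by (iii),
\begin{equation}\elabel{G}
G(x,y)\le C\min(1+|x-y|,\xi)^{-1/4}.
\end{equation}
For $t>0$, (iv) supplies a further factor $e^{-c|x-y|/\xi}$. Conversely, two sites of $\Lambda_{r/2}$ can both be connected to a circuit in $\Lambda_r\setminus\Lambda_{r/2}$. Even with free boundaries on $\Lambda_r$ this gives $G\ge cr^{-1/4}$ for $r\le\xi$, and $G\ge c\xi^{-1/4}$ for $t<0$ and any $r$. Summing,
\begin{equation}\elabel{M2}
\ave{M^2}\asymp\begin{cases}N\ell^{7/4} & \text{for } t\ge0,\\ N^2\ell^{-1/4} & \text{for } t\le0.\end{cases}
\end{equation}
By (i) and H\"older's inequality, $\ave{M^2}/3\le\ave{|M|}^2\le\ave{M^2}$. This proves \Eref{mag}.

The probability of a single value of $M$ is controlled by the small clusters. We adapt an idea used at $K_c$ by Camia, Garban and Newman \cite{CGN}. Let $H$ be the whole lattice, or a part of it with free boundaries, and suppose that it contains $\NN$ disjoint boxes of radius $r\le\xi$. Define
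\[
w=\sqrt{\NN}\,r^{15/8},\qquad V(v)=\sum_{|\CC|\le v}|\CC|^2 .
\]

Take a box of radius $\rho\le r$ and fix all bonds outside it. Let $X$ be the sum of $|\CC|^2$ over the clusters which lie inside and avoid its boundary. Given the clusters of the boundary, the rest $H'$ of the box is free, and $X$ is the average of $M_{H'}^2$ over signs. By (i), \Eref{G} and Griffiths' inequality, $\Exp X^2\le C\rho^{15/2}$. By (ii), $H'$ contains the concentric box of half the size with probability at least $c$, so $\Exp X\ge c\rho^{15/4}$. The Paley--Zygmund and Markov inequalities now give a constant $C_1\ge1$ such that
\[
c\rho^{15/4}\le X\le C_1^2\rho^{15/4}
\]
with probability at least $c$.

For $1\le v\le r^{15/8}$ choose the largest $\rho$ with $C_1\rho^{15/8}\le v$. All clusters counted in $X$ then have size at most $v$. (If $v$ is bounded, use isolated sites instead.) Since the bound holds whatever the bonds outside each box,
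\begin{equation}\elabel{bin}
V(v)\ \text{dominates}\ c\,v^2\,\mathrm{Bin}\big(\lceil c\,\NN r^2v^{-16/15}\rceil,\,c\big),
\end{equation}
where Bin denotes a binomial variable.

For $|\theta|\le\pi/2$ let $v_\theta=\min\{r^{15/8},\pi/(2|\theta|)\}$ and $F(\theta)=\exp[-\theta^2V(v_\theta)/12]$. As $|\theta|v_\theta$ is bounded, \eref{bin} gives
\begin{equation}\elabel{F}
\Exp F(\theta)\le\exp\big(-c\,\NN r^2\theta^2v_\theta^{14/15}\big)\le Ce^{-cw|\theta|}.
\end{equation}
The last step uses that $\NN r^2\theta^2v_\theta^{14/15}$ is at least a constant times $\min\{|w\theta|^2,|w\theta|^{16/15}\}$. Since $F^2\le F$, Minkowski's inequality shows that $I=\int_{-\pi/2}^{\pi/2}F\,d\theta$ satisfies
\begin{equation}\elabel{I}
(\Exp I^2)^{1/2}\le C/w .
\end{equation}

From $|\cosh(x+iy)|^2=\cosh^2x-\sin^2y$ one finds $|\cosh(x+iy)|\le e^{-y^2/12}\cosh x$ for $|x|\le1$ and $|y|\le\pi/2$. Let $Z$ be the signed sum over a family of clusters which includes all those of size at most $r^{15/8}$. Given the bonds, $Z$ has a fixed parity. For $j$ of that parity and $0\le\lambda\le r^{-15/8}$, Fourier inversion gives
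\begin{align}
\Prob(Z=j\mid\text{bonds})
&=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\pi}\,
\frac{\prod_\CC\cosh[(\lambda+i\theta)|\CC|]}{e^{(\lambda+i\theta)j}}\nonumber\\
&\le I\,e^{-\lambda j}\prod_\CC\cosh(\lambda|\CC|).\elabel{inv}
\end{align}
On the whole lattice we take $r=\lceil\ell/4\rceil$ and $\NN\asymp n^2$, so that $w\asymp L\ell^{7/8}$. Setting $\lambda=0$, we obtain for all $t$ and $j$
\begin{equation}\elabel{upper}
\Prob(M=j)\le C/(L\ell^{7/8}).
\end{equation}

There is a matching lower bound. If $\ave{M_H^2}\le Bw^2$ and $\NN$ exceeds a constant depending on $B$, then
\begin{equation}\elabel{lower}
\Prob(M_H=j)\ge c_B/w
\end{equation}
for all $|j|\le2w$ with the parity of $|H|$. To see this, write $M_H=Z+Y$, where $Z$ comes from the clusters of size at most $r^{15/8}$. Put $V=V(r^{15/8})$ and fix a large number $A$. By \eref{bin}, \eref{F} and Markov's inequality, the bounds
\[
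\begin{gathered}
cw^2\le V\le10Bw^2,\qquad Y^2\le10Bw^2,\\
\int_{A/w<|\theta|\le\pi/2}F\,d\theta\le\frac{Ce^{-cA}}{w}
\end{gathered}
\]
hold together with probability at least $1/2$. For $|\theta|\le A/w$, the characteristic function of $Z$ given the bonds is $\exp[-\frac12\theta^2V(1+O(A^2/\NN))]$. Elsewhere its modulus is at most $F$. Hence the conditional probability that $Z=j-Y$ is
\[
2(2\pi V)^{-1/2}e^{-(j-Y)^2/2V},
\]
with an error that becomes an arbitrarily small multiple of $1/w$ when first $A$ and then $\NN$ is large. This proves \eref{lower}. Together with Eqs.~\eref{M2} and \eref{upper}, it gives \eref{QH} whenever $n$ exceeds a constant.

The remaining lower bounds come from a configuration with two oppositely magnetized halves, and we use reflection positivity \cite{FILS} to make the halves cancel. Let $r=\lceil\ell/A\rceil$ with a large constant $A$. Let $T_d$ be the set of sites within distance $d$ of column $0$ or column $L/2$. The complement of $T_{4r}$ has two components, which are mirror images. For $i=1,2$, let $\Gamma_i$ be the union of the clusters meeting component $i$, let $Y_i$ be its magnetization, and let $E_i$ be the event that $\Gamma_i$ avoids $T_r$.

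Two dual loops winding around the lattice suffice for $E_1$. They can be assembled from $O(L/r)$ crossings, so $\Prob(E_1)\ge e^{-Cn}$ by (ii) and FKG. Also $\Exp Y_1^2\le\ave{M^2}\le CL^{15/4}n^{1/4}$. By Chebyshev's inequality there is a $W\le L^{15/8}e^{Cn}$ such that
\[
\Prob(E_1,|Y_1|\le W)\ge\Prob(E_1)/2 .
\]

Let $\NN=\lfloor L/(2r+1)\rfloor$ and $w=\sqrt{\NN}r^{15/8}$, so that $cL^{15/8}n^{-11/8}\le w\le CL^{15/8}$. Given the spins on the two columns, the two halves of the lattice are independent and identically distributed. For any interval $\mathcal I$, Jensen's inequality therefore gives
\[
\Prob(E_1,E_2,\,Y_1\in\mathcal I,\,Y_2\in\mathcal I)\ge\Prob(E_1,\,Y_1\in\mathcal I)^2 .
\]
Cover $[-W,W]$ by at most $2W/w+1$ disjoint intervals of length $w$, sum over them, and use the Cauchy--Schwarz inequality. On $E_1\cap E_2$ we may also flip $\Gamma_2$ without changing the probability. The result is
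\begin{equation}\elabel{RP}
\Prob(E_1,E_2,|Y_1+Y_2|\le w)\ge\frac{w\,\Prob(E_1)^2}{4(2W+w)} .
\end{equation}

Given $\Gamma_1$ and $\Gamma_2$, the remaining sites form a free system with $T_r\subset H\subset T_{4r}$. It contains $\NN$ disjoint boxes along column $0$. In a strip of width $8r+1$, each square is blocked by a dual path with probability at least $c$. Correlations in $H$ at distance $d$ are thus at most $C\min(1+d,r)^{-1/4}e^{-cd/r}$. Hence $\ave{M_H^2}\le CLr^{11/4}\le Bw^2$, with $B$ independent of $A$. For large $A$, \eref{lower} applies to $M_H$. Combining it with \eref{RP},
\[
\Prob(M=j)\ge e^{-Cn}L^{-15/8}\quad\text{for even }|j|\le w .
\]
Summing over $|j|\le\min(k,w)$ gives the lower bound in \eref{QL}. The argument holds for either sign of $t$, so it also completes \eref{QH}.

For the upper bound in \eref{QL} we may assume that $n$ is large, because \eref{upper} covers bounded $n$. We coarse-grain in the manner of Refs.~\cite{Pisztora,CerfMessikh}, at the scale $b=\lceil A\xi\rceil$ with a new large constant $A$. Place $n'\times n'$ points, $n'=\lfloor L/b\rfloor$, on a grid with spacings between $b$ and $1.2b$. Call a point good if an open circuit in the box $\Lambda_{2b}$ around it surrounds $\Lambda_b$. The circuits of neighboring good points intersect.

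By (iv), a point is good with probability at least $1-Ce^{-cA}$, whatever the bonds outside its $\Lambda_{4b}$. The good points therefore dominate independent site percolation with a density that tends to $1$ as $A\to\infty$ \cite{LSS}. For every $\eta>0$, percolation of sufficiently high density has a cluster containing a fraction $1-\eta$ of an $n'\times n'$ grid, except with probability $Ce^{-cn'}$ \cite{DeuschelPisztora}. We choose $A=A(\eta)$ accordingly. The circuits of such a cluster of good points belong to a single bond cluster $\Gamma$.

To bound $|\Gamma|$, count the sites of $\Lambda_b$ that are connected to $\partial\Lambda_{2b}$. Fix the bonds outside $\Lambda_{4b}$. A circuit in $\Lambda_{4b}\setminus\Lambda_{2b}$ and (iii) show that the mean count is at least $cb^2\xi^{-1/8}$. The argument for \Eref{G} bounds its second moment by $Cb^4\xi^{-1/4}$. So the count exceeds $cb^2\xi^{-1/8}$ with probability at least $c$, and these constants do not depend on $A$. Using a subgrid with disjoint boxes $\Lambda_{4b}$, this happens at $c_1n'^2$ points or more, except with probability $e^{-cn'^2}$. At a point of the large cluster, all the counted sites are in $\Gamma$. For $\eta\le c_1/2$ it follows that
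\begin{equation}\elabel{giant}
|\Gamma|\ge c_2N\xi^{-1/8},
\end{equation}
with $c_2$ independent of $\eta$ and $A$.

Call a connected component of the complement of $\Gamma$ a hole, and call it small if its diameter is at most $4b$. A hole that meets the box $\Lambda_b$ of a point of the large cluster is enclosed by a circuit, and so is small. The other holes thus contain at most $9\eta N$ sites in total. We say that a cluster is dominant if it has this last property, obeys \eref{giant}, and has diameter greater than $4b$. A dominant cluster exists except with probability $Ce^{-cn}$.

For $18\eta<1$ it is unique. If there were two, some site would lie outside the large holes of both. Follow a lattice path from that site until it first meets one of the two clusters. That cluster then lies in a small hole of the other, which is impossible. Consequently, given the dominant cluster, the holes are independent Ising models with free boundaries.

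Let $0<\lambda\le\xi^{-15/8}$. By (i) and \Eref{G}, the small holes together contribute at most $C\lambda^2Nb^2\xi^{-1/4}$ to the logarithm of the mean of $e^{\lambda M}$. For a large hole $H$, convexity and Griffiths' inequality give $\ln\ave{e^{\lambda M_H}}\le\lambda|H|m_+(\lambda)$. Here $m_+(\lambda)$ is the magnetization at the center of $\Lambda_{\lfloor\xi\rfloor}$ with plus boundary and field $\lambda$. By GHS, $m_+$ is concave, and its initial slope is at most the sum of $G$ over this box. Thus
\[
m_+(\lambda)\le C\xi^{-1/8}+C\lambda\xi^{7/4}\le C\xi^{-1/8}.
\]
Put $\Phi=e^{-\lambda|\Gamma|/2}\prod_{\CC\ne\Gamma}\cosh(\lambda|\CC|)$ if a dominant cluster $\Gamma$ exists, and $\Phi=1$ otherwise. We have shown that
\[
\ln\Exp(\Phi\mid\Gamma)\le-\frac{\lambda N}{\xi^{1/8}}\Big(\frac{c_2}{2}-C\eta-CA^2\lambda\xi^{15/8}\Big).
\]
Choose $\eta$ small, then $A$, and then $\lambda$ a small multiple of $\xi^{-15/8}$. The right side is at most $-cn^2$, and so $\Exp\min(1,\Phi)\le Ce^{-cn}$.

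For large $n$, \eref{giant} implies $|\Gamma|\ge2L^{15/8}$. If $|j|\le L^{15/8}$, the event $M=j$ then requires the other clusters to sum to at least $|\Gamma|/2$ in modulus. By \Eref{inv}, its probability given the bonds is at most $I\min(1,\Phi)$. The Cauchy--Schwarz inequality and \eref{I} yield
\[
\Prob(M=j)\le CL^{-15/8}n^{7/8}e^{-cn}.
\]
This completes the proof of \Eref{Q}.

Finally, \Eref{avg} with $f=1$ shows that the stationary average of a bounded observable differs by $O(L^{-2})$ from its equilibrium value averaged over $K$. The values of $K$ outside the range \eref{trap} contribute $O(1/L)$ to $\overline{|m|}$ and $\overline{m^2}$. Eqs.~\eref{mag} and \eref{M2} thus give the magnetization and the upper bound on $\chi$ in \eref{obs}. By \eref{upper}, $\ave{(|m|-y)^2}\ge c\,\ell^{7/4}/N$ for every $y$. Taking $y=\overline{|m|}$ gives the lower bound, and the main result is proved.

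The result does not rely on $m$ being exactly zero at quiescence. If the drive acts whenever $|m|\le L^{-x}$, with $1/8\le x\le2$, then \Eref{Q} applies with $k=L^{2-x}$. The same argument gives \Eref{main} for all $a>x-1/4$, with $x-1/4$ in place of $7/4$.

The logarithm, on the other hand, cannot be removed. Let $g$ be any nonzero, non-increasing function of $|m|$ with values in $[0,1]$, possibly depending on $L$. Then $\ave{g}$ is a positive combination of the $Q_k$, and for $k>L^{15/8}$ monotonicity in $k$ gives $e^{-Cn}\le Q_k\le1$. By Eqs.~\eref{mag} and \eref{Q}, the ratio $S(K)/S(K_c)$ lies between $e^{-Cn}$ and $e^{Cn}$. Moreover it is at most $C$ for $t\ge0$ and at least $c$ for $t\le0$. Given two exponents $a\ne a'$, for each large $L$ at least one of them makes $h/\epsilon$ differ from $S(K_c)$ by a factor $L^{|a-a'|/3}$ or more. For that one, \eref{trap} gives
\begin{equation}\elabel{optimal}
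|t|\ge c\,|a-a'|\,\ln L/L
\end{equation}
with probability $1-O(1/L)$. Among all such drives, \Eref{gate} therefore attains the smallest order of $|t|$ that is possible over a range of exponents.

Because the Ising model has no absorbing state, we also apply the rule to a model that has one, the contact process on a complete graph of $N$ sites. The number $j$ of active sites increases by one at rate $Rj(1-j/N)$ and decreases by one at rate $j$. The drive raises $R$ only when $j=0$, and in that state one site is seeded at unit rate. Dissipation lowers $R$ at rate $\epsilon j/N$. At fixed $R$, detailed balance gives
\begin{align*}
NS&=\sum_{j=1}^{N}R^{j-1}\prod_{i=1}^{j-1}\Big(1-\frac iN\Big)\\
&=(N-1)!\,(R/N)^{N-1}\sum_{i=0}^{N-1}\frac{(N/R)^i}{i!},
\end{align*}
which increases with $R$. For bounded $R\ge1$ the last sum is $\asymp e^{N/R}$, and Stirling's formula yields
\[
NS\asymp\sqrt N\exp[N(\ln R+1/R-1)] .
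\]
At fixed $N$, the argument leading to \eref{trap} shows that $R$ concentrates at the solution of $S=h/\epsilon$ when the common prefactor of the rates tends to zero. For $h/\epsilon\asymp N^a$ with any $a>-1/2$, this solution obeys
\[
R-1\sim\sqrt{(2a+1)\ln N/N} .
\]
The exponent is that of the critical window $N^{-1/2}$ of this model, and again the rates enter only through an amplitude.

Some limits of the analysis should be noted. We have proved the universality of exponents, and not of critical amplitude ratios. In case 3) $\xi/L$ still vanishes, although only like $1/\ln L$. The slowness condition in \eref{rates} comes from crude bounds, and we do not expect it to be optimal. We make no claim about avalanche exponents, since the balance condition ties the mean avalanche size to $h/\epsilon$, in line with Refs.~\cite{Alava,Reply}. Nor does the proof extend to sandpiles such as the Manna model, for which no counterpart of \Eref{Q} is available to us.

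We have determined the FSS of an Ising model whose temperature is controlled by its own order parameter. With continuous driving the exponents depend on the rates, as predicted in Ref.~\cite{PP}. With driving at quiescence they are those of the underlying transition, provided only that the drive is slow and the dissipation weak enough. The reason is that quiescence becomes exponentially rare just outside the FSS region, while the order parameter changes there only as a power. Universal exponents of the order parameter and the susceptibility are therefore compatible with the AS approach, and observing them is not in itself evidence against it.

\end{document}
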